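\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Rem}{\mathcal R}
\newcommand{\OU}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Hone}{\mathrm H^1(\R^n,d\gamma)}

\title[Stability for Gaussian interpolation inequalities]
{A short proof of stability for Gaussian interpolation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gaussian interpolation inequalities connect the Poincar\'e inequality
($p=1$) to the logarithmic Sobolev inequality ($p=2$). For $1<p<2$, Brigati,
Dolbeault and Simonov proved that the deficit controls the distance to the
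constants, with exponent $4$ in the linear directions and exponent $2$ in the
others. We derive their theorem from one differential inequality along the
Ornstein--Uhlenbeck flow, without hypercontractivity, local expansions or a
distinction of cases. The resulting constant is $(p-1)(2-p)/6$ in every
dimension, and it is within a factor $3$ of the best one.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}\label{Sec:Intro}

Let $d\gamma=(2\pi)^{-n/2}e^{-|x|^2/2}\,dx$ be the standard Gaussian measure on
$\R^n$, $n\ge1$. We write $\|\cdot\|_r$ for the norm of
$\mathrm L^r(\R^n,d\gamma)$ and $\langle\cdot,\cdot\rangle$ for the scalar
product of $\mathrm L^2(\R^n,d\gamma)$. Functions are real valued. For
$p\in[1,2)$, the \emph{Gaussian interpolation inequality} of
Beckner~\cite{Beckner} says that the \emph{deficit}
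\begin{equation}\label{deficit}
\D_p[v]:=\|\nabla v\|_2^2-\frac1{2-p}\left(\|v\|_2^2-\|v\|_p^2\right)
\end{equation}
is non-negative on $\Hone$. The stability problem is to bound $\D_p[v]$ from
below by a distance from $v$ to the constants. It was solved by Brigati,
Dolbeault and Simonov in~\cite[Theorem~4]{BDS}, and our aim is to give a short,
self-contained proof of their result. In the statement, $\Pi_1$ is the
orthogonal projection onto the affine functions in $\mathrm L^2(\R^n,d\gamma)$.
Here and below, quotients are taken to be $0$ if $v=0$.

\begin{theorem}\label{Thm:Main}
Let $n\ge1$, $p\in(1,2)$ and $c_p:=\frac16\,(p-1)\,(2-p)$. Every $v\in\Hone$
satisfies
\begin{equation}\label{stability}
\D_p[v]\ge c_p\left(\|\nabla(\Id-\Pi_1)v\|_2^2
+\frac{\|\nabla\Pi_1v\|_2^4}{\|\nabla v\|_2^2+\|v\|_2^2}\right).
\end{equation}
\end{theorem}

\noindent In~\cite{BDS} the constant is computable but depends on $n$. We shall
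check that~\eqref{stability} fails with $3\,c_p$ in place of $c_p$, for every
$n$ and every $p\in(1,2)$.

\medskip
Estimates of this type come from the subcritical inequalities on the sphere.
There, Frank~\cite{Frank} proved stability with the optimal exponent $4$, and
the version with two exponents was obtained in~\cite{BDS-Sphere}. The proof
of~\eqref{stability} in~\cite{BDS} follows the latter paper and has three
ingredients. The first is the refined inequality of Arnold and
Dolbeault~\cite{AD}, which comes from a nonlinear second order differential
inequality and is turned into a quartic bound by inverting a convex
function~\cite[Section~3.2]{BDS}. The second is a quadratic bound on the Hermite
modes of degree at least two~\cite[Section~3.4]{BDS}, which rests on Nelson's
hypercontractivity theorem~\cite{Nelson}; see
also~\cite{Beckner,ABD,BDS-Sphere}. The third is a discussion of three
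regimes~\cite[Section~4]{BDS}. The hardest one needs a fourth order expansion of
$\|v\|_p^2$, whose errors are controlled by truncations and by the logarithmic
Sobolev inequality.

We point out that the third ingredient can be avoided by averaging the first
two, because $\|\nabla\Pi_1v\|_2\le\|\nabla v\|_2$. This already removes the
dependence on $n$, but the resulting proof still contains the theorems of Nelson
and of Arnold and Dolbeault. The argument below needs neither. It treats both
terms of~\eqref{stability} together, through the \emph{remainder}
\[
\Rem[v]:=2\,\D_1[v]+\frac{\|\nabla v\|_2^4}{\|\nabla v\|_2^2+\|v\|_2^2}\,,
\]
where $\D_1$ is the Poincar\'e deficit, given by~\eqref{deficit} with $p=1$.

\begin{theorem}\label{Thm:Comparison}
Let $n\ge1$ and $p\in(1,2)$. Then $\D_p[v]\ge c_p\,\Rem[v]$ for every
$v\in\Hone$.
\end{theorem}

\noindent Theorem~\ref{Thm:Main} is an immediate consequence. Unlike the
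right-hand side of~\eqref{stability}, $\Rem[v]$ depends only on $|v|$, so that
changes of sign cause no difficulty.

We prove Theorem~\ref{Thm:Comparison} by showing that $\D_p[u]-c_p\,\Rem[u]$ is
non-increasing when $u^p$ follows the Ornstein--Uhlenbeck flow. The use of this
flow and the computation of the derivative of $\D_p$ are the \emph{carr\'e du
champ} method of Bakry and \'Emery~\cite{BE}. The derivative controls two
quantities, $\|\,|\nabla u|^2/u\,\|_2$ and $\|\Hess u\|_2$. The idea of keeping
the first one and estimating it by the Cauchy--Schwarz inequality is due
to~\cite{AD}. A Hessian term was exploited for $p=2$ in~\cite{FIL}, for measures
satisfying a Poincar\'e inequality. The step which we believe to be new is to
differentiate $\D_1$ along the flow designed for $\D_p$: its derivative is
bounded by the same two quantities, and this replaces hypercontractivity. For
improvements of Beckner's inequality with other kinds of remainders,
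see~\cite{IV,Hariya}.

\medskip
The derivatives of $\D_p$ and $\Rem$ are estimated in Section~\ref{Sec:Flow}. In
Section~\ref{Sec:Stability} we deduce the two theorems and discuss their
sharpness. We take for granted only the Hermite decomposition and Mehler's
formula, both recalled below. No result of~\cite{BDS} is used, and Beckner's
inequality is not assumed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Entropy methods and the Ornstein--Uhlenbeck flow}\label{Sec:Flow}

From here on, $p\in(1,2)$ is fixed and $\theta:=p-1\in(0,1)$, so that
$6\,c_p=\theta\,(1-\theta)$.

\subsection{The operator and the flow}\label{Sec:Setting}

The facts collected here are classical; see~\cite[Section~2.7.1]{BGL}. The
\emph{Ornstein--Uhlenbeck operator} $\OU:=\Delta-x\cdot\nabla$ satisfies
$\langle\OU u,w\rangle=-\int_{\R^n}\nabla u\cdot\nabla w\,d\gamma$. Each
$v\in\Hone$ has an orthogonal Hermite decomposition $v=\sum_{j\ge0}v_j$, with
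$\OU v_j=-j\,v_j$ and $\|\nabla v\|_2^2=\sum_j j\,\|v_j\|_2^2$. Since
$\Pi_1v=v_0+v_1$ and $|v_0|\le\|v\|_1$, we have
\begin{equation}\label{Hermite}
\D_1[v]\ge\sum_{j\ge2}(j-1)\,\|v_j\|_2^2
\ge\frac12\,\|\nabla(\Id-\Pi_1)v\|_2^2
\quad\mbox{and}\quad\|\nabla v\|_2\ge\|\nabla\Pi_1v\|_2\,.
\end{equation}

Take an initial datum of the form
\begin{equation}\label{datum}
f=a+\varphi\quad\mbox{with}\quad a\in(0,+\infty)\quad\mbox{and}\quad
0\le\varphi\in C_c^\infty(\R^n)\,,
\end{equation}
and define $u>0$ by Mehler's formula
\[
u(t,x)^p:=\int_{\R^n}f^p\Big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\Big)\,d\gamma(y)\,.
\]
Then $u(0,\cdot)=f$ and $\partial_t(u^p)=\OU(u^p)$. Hence $\|u\|_p$ does not
depend on $t$, and
\begin{equation}\label{flow}
\partial_tu=\OU u+\theta\,z\quad\mbox{where}\quad z:=\frac{|\nabla u|^2}u\,.
\end{equation}
The formula shows that $a\le u\le\max f$, and that each derivative of $u$ in
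$x$, of order at least one, is continuous up to $t=0$ and is $O(e^{-t})$
uniformly in $x$. All integrands below therefore grow at most polynomially in
$x$, uniformly in $t$, which justifies the integrations by parts and the
differentiations under the integral sign. By dominated convergence,
$t\mapsto u(t,\cdot)$ is continuous from $[0,+\infty)$ to $\Hone$ and converges
in this space to the constant $\|f\|_p$ as $t\to+\infty$.

We shall work with the following functions of $t$, matrices being measured in the
Hilbert--Schmidt norm:
\[
M:=\|u\|_2^2\,,\quad I:=\|\nabla u\|_2^2\,,\quad h:=\|\Hess u\|_2\,,\quad
k:=\|z\|_2\,,\quad Q:=h^2+\theta\,\langle\OU u,z\rangle\,.
\]
They satisfy
\begin{equation}\label{identities}
\langle u,z\rangle=-\,\langle u,\OU u\rangle=I\quad\mbox{and}\quad
\|\OU u\|_2^2=-\int_{\R^n}\nabla u\cdot\nabla\OU u\,d\gamma=h^2+I\,,
\end{equation}
where the last equality comes from $\nabla\OU u=\OU\nabla u-\nabla u$ and one
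more integration by parts.

\subsection{Decay of the deficit: the \emph{carr\'e du champ} computation}

\begin{lemma}\label{Lem:Deficit}
Along the flow~\eqref{flow}, we have
\[
-\frac d{dt}\,\D_p[u]=2\,Q\quad\mbox{and}\quad p\,Q\ge6\,c_p\,(h^2+k^2)\,.
\]
\end{lemma}

\begin{proof}
By~\eqref{flow} and~\eqref{identities},
\begin{equation}\label{derivatives}
M'=2\,\langle u,\OU u+\theta z\rangle=-\,2\,(2-p)\,I\,,\qquad
I'=-\,2\,\langle\OU u,\OU u+\theta z\rangle=-\,2\,(I+Q)\,.
\end{equation}
As $\|u\|_p$ is constant, the derivative of $\D_p[u]$ is $I'-M'/(2-p)=-\,2\,Q$.
Next, an integration by parts and the Cauchy--Schwarz inequality give
\[
\langle\OU u,z\rangle=\int_{\R^n}\left(\frac{|\nabla u|^4}{u^2}
-2\,\Hess u:\frac{\nabla u\otimes\nabla u}u\right)d\gamma\ge k^2-2\,h\,k\,,
\]
because the matrix $\nabla u\otimes\nabla u/u$ has norm $z$. Therefore
\[
p\,Q\ge(1+\theta)\,(h^2-2\,\theta\,h\,k+\theta\,k^2)
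=\theta\,(1-\theta)\,(h^2+k^2)+(h-\theta\,k)^2+\theta^2\,(h-k)^2\,.\qedhere
\]
\end{proof}

\subsection{Decay of the remainder}

The quantity $h^2+k^2$ also limits the speed at which $\Rem$ can decrease.

\begin{lemma}\label{Lem:Remainder}
Along the flow~\eqref{flow}, we have
\[
-\frac d{dt}\,\Rem[u]\le6\,(h^2+k^2)+2\,Q\,.
\]
\end{lemma}

\begin{proof}
Let $\bar u:=\int_{\R^n}u\,d\gamma$ and $\psi:=\OU u+u-\bar u$. Since $u>0$, we
have $\D_1[u]=I-\|u-\bar u\|_2^2$, which is non-negative by~\eqref{Hermite}.
From~\eqref{identities} we get
\[
\langle\psi,\OU u\rangle=h^2\quad\mbox{and}\quad
\|\psi\|_2^2=(h^2+I)-2\,I+\|u-\bar u\|_2^2=h^2-\D_1[u]\le h^2\,.
\]
As a consequence,
\begin{equation}\label{quadratic}
-\,2\,\frac d{dt}\,\D_1[u]=4\,\langle\psi,\partial_tu\rangle
=4\,h^2+4\,\theta\,\langle\psi,z\rangle\le4\,h^2+4\,h\,k\le6\,h^2+2\,k^2\,.
\end{equation}

For the other term of $\Rem$, let $s:=I/(I+M)\in[0,1)$. Since
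$I^2=\langle u,z\rangle^2\le M\,k^2$, we have $s\,I\le k^2$. We now
use~\eqref{derivatives}, together with $M'\le0$, $Q\ge0$ and
$s\,(2-s)\le\min\{2\,s,1\}$, to obtain
\begin{equation}\label{quartic}
-\frac d{dt}\,\frac{I^2}{I+M}=2\,s\,(2-s)\,(I+Q)+s^2\,M'
\le4\,s\,I+2\,Q\le4\,k^2+2\,Q\,.
\end{equation}
The lemma is the sum of~\eqref{quadratic} and~\eqref{quartic}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability results and their sharpness}\label{Sec:Stability}

\subsection{From monotonicity to stability}

\begin{proof}[Proof of Theorem~\ref{Thm:Comparison}]
Let $f$ be as in~\eqref{datum}. Lemmas~\ref{Lem:Deficit}
and~\ref{Lem:Remainder} and the inequality $2\,c_p\le2-p$ show that
\[
-\,c_p\,\frac d{dt}\,\Rem[u]\le(p+2\,c_p)\,Q\le2\,Q=-\frac d{dt}\,\D_p[u]\,.
\]
The functionals $\D_p$ and $\Rem$ are continuous on $\Hone$ and vanish on
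constants, so an integration over $t\in(0,+\infty)$ gives
$\D_p[f]\ge c_p\,\Rem[f]$.

Any non-negative function of $\Hone$ is a limit, in this space, of functions of
the form~\eqref{datum}: cut it off, mollify it and add a small positive
constant. The inequality therefore holds for $|v|$, for every $v\in\Hone$. Since
$\big|\nabla|v|\big|=|\nabla v|$ almost everywhere, $\D_p$ and $\Rem$ take the
same values at $v$ as at $|v|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By~\eqref{Hermite}, the right-hand side of~\eqref{stability} is at most
$c_p\,\Rem[v]$, and Theorem~\ref{Thm:Comparison} applies.
\end{proof}

\subsection{Sharpness of the exponents and size of the constant}

This last part plays no role in the above proofs. One family of test functions
shows how little they lose.

\begin{proposition}\label{Prop:Sharp}
Let $n\ge1$ and $p\in(1,2)$. If~\eqref{stability} holds on $\Hone$ with a
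constant $c$ in place of $c_p$, then
\[
c\le\frac{3\,c_p}{1+(p-1)^2}\,.
\]
Moreover, among functions with $\|v\|_2=1$, neither the exponent $2$ of
$\|\nabla(\Id-\Pi_1)v\|_2$ nor the exponent $4$ of $\|\nabla\Pi_1v\|_2$ can be
lowered in~\eqref{stability}, whatever the positive constant.
\end{proposition}

\begin{proof}
Take $v=1+w$ with
$w=\varepsilon\,x_1+\frac12\,\theta\,\varepsilon^2\,(x_1^2-1)$, and let
$\varepsilon\to0_+$. Then
\[
\|\nabla\Pi_1v\|_2=\varepsilon\,,\quad
\|\nabla(\Id-\Pi_1)v\|_2=\theta\,\varepsilon^2\,,\quad
\|\nabla v\|_2^2=\varepsilon^2+\theta^2\,\varepsilon^4\,,\quad\|v\|_2\to1\,.
\]
The moments $m_j:=\int_{\R^n}w^j\,d\gamma$ are
\[
m_1=0\,,\quad m_2=\varepsilon^2+\tfrac12\,\theta^2\,\varepsilon^4\,,\quad
m_3=3\,\theta\,\varepsilon^4+O(\varepsilon^5)\,,\quad
m_4=3\,\varepsilon^4+O(\varepsilon^5)\,.
\]
On the whole real line, $y\mapsto|1+y|^p$ differs from its Taylor polynomial of
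degree $4$ at $0$ by at most a constant times $|y|^5$. We integrate this
expansion with $y=w$ and raise the result to the power $2/p$, which gives
\begin{align*}
\frac{\|v\|_2^2-\|v\|_p^2}{2-p}
&=m_2+\frac\theta3\,m_3-\frac{\theta\,(2-\theta)}{12}\,m_4
-\frac{\theta^2}4\,m_2^2+O(\varepsilon^5)\\
&=\varepsilon^2+\frac{3\,\theta^2-\theta}2\,\varepsilon^4+O(\varepsilon^5)\,.
\end{align*}
Hence
$\D_p[v]=\frac12\,\theta\,(1-\theta)\,\varepsilon^4+O(\varepsilon^5)
=3\,c_p\,\varepsilon^4+O(\varepsilon^5)$. The two terms in the parentheses
of~\eqref{stability} are equivalent to $\theta^2\,\varepsilon^4$ and
$\varepsilon^4$, which proves the bound on $c$. With a lower exponent, the
corresponding term for $v/\|v\|_2$ would no longer be $O(\varepsilon^4)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
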